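\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\DT}{\overline{\mathrm{DT}}}

\title{Higher rank D$0$-D$6$ invariants\\ without the wall-crossing formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

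\maketitle
\begin{abstract}
Nagao expressed the higher rank D$0$-D$6$ invariants of a Calabi-Yau $3$-fold as sums of Donaldson-Thomas invariants of a quiver. We give a direct proof. A difference equation in the Hall algebra reduces the unweighted invariants on both sides to MacMahon's count of plane partitions, and a $\C^*$-action replaces the Behrend function by a sign.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
This paper gives a simpler proof of the main theorem of \cite{nagao}. For a Calabi-Yau $3$-fold $X$ and an integer $N\geq 1$, Nagao defines a quiver $Q$ without relations and a linear map $\pi$ from its dimension vectors to $\Z^2$. His theorem compares the generalized Donaldson-Thomas (DT) invariants:
\begin{equation}\label{eq_main}
\DT^+_X(r,n)=\sum_{\beta\in\pi^{-1}(r,n)}\DT^+_Q(\beta)\qquad(n\leq N).
\end{equation}
The left side counts semistable maps $\OO_X^{\oplus r}\to F$, where $F$ is a sheaf of length $n$.

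Kontsevich and Soibelman proposed computing these numbers by wall-crossing (\cite[\S 6.5]{ks}). Toda \cite{toda_rank2} and Stoppa \cite{stoppa} did so in low rank. Nagao computes both sides of \eqref{eq_main} in a second chamber and transports the equality by the Joyce-Song formula. The transport is formal, and it can also be phrased through the ordered products of \cite{ks}; compare \cite{reineke_integrality}. The difficulty lies in three inputs:
\begin{itemize}
\item Joyce's no-poles theorem (\cite[Theorem 8.7]{joyce3});
\item the Behrend function identities, on which the wall-crossing formula rests (\cite[\S 5]{js});
\item the rank zero invariants of $X$, which are obtained in \cite[\S 6.3]{js} from the degree zero MNOP formula (\cite{bf,lp,li}) by another wall-crossing.
\end{itemize}
The proof below uses none of them, and it involves only one stability condition.

\smallskip

Here is the argument. Both sides of \eqref{eq_main} count triples $(W,F,s\colon W\otimes P\to F)$, for a suitable vector bundle $P$ on a smooth variety.
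\begin{itemize}
\item Equip a triple with a map $P\to F$ and a linear form on $W$. Counting these data in two ways gives the identity
\[
H*A*C=\sum_{r,n}\LL^{r+n}A^{r,n}
\]
in the Hall algebra. Here $A$ is the stack of all triples, $H$ is the Quot scheme of $P$, and $C$ consists of two points.
\item The logarithm of this identity is a recursion for $\log A$. It shows at once that the invariants have no poles, and that their unweighted versions depend only on the Euler characteristics of $H$. These are given by the same power of the MacMahon function for $X$ and for $Q$.
\item The Behrend function contributes only a sign. For $Q$ this is smoothness. For $X$ we rescale one local coordinate; at the fixed objects the Milnor fibre has Euler characteristic zero.
\end{itemize}
Apart from the formalism of Hall algebras and the Milnor fibre formula for the Behrend function, we quote only classical results: the Baker-Campbell-Hausdorff (BCH) formula, MacMahon's formula, and theorems of Rosenlicht and A'Campo. The invariants of rank zero and one, which the earlier proof takes as input, come out as by-products (\S\ref{subsec_app}).

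\smallskip

Several ingredients are due to others. The quiver and the statement are Nagao's. Lemma \ref{lem_poisson} is the elementary, unweighted integration map of Joyce \cite{joyce2}, in Bridgeland's form \cite{bridgeland_intro}. The Harder-Narasimhan identity goes back to Reineke \cite{reineke_hn}. One-sided versions of the framing identity appear in \cite{er,st,bridgeland_curve}, and Reineke \cite{reineke_poisson} used framed quiver moduli to pass to the limit $\LL\to1$. Localizing along the fibres of the support map is the method of Behrend and Fantechi \cite{bf}. Jiang \cite[Corollary 2.2, Proposition 5.1]{jiang} observed that A'Campo's theorem gives the Behrend function of $\mathrm{Hilb}^n(\C^3)$ at a fixed point where the potential has weight one. The sign rule of Lemma \ref{lem_sign} can also be read off from wall-crossing; compare \cite{toda_rank2}. What we add is the recursion of Proposition \ref{prop_main}, and a direct proof of the sign rule which allows strictly semistable objects.

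\section{D$0$-D$6$ states}
\subsection{The quiver and the $3$-fold}
\subsubsection{}
Let $X$ be a smooth projective Calabi-Yau $3$-fold over $\C$. Put $\chi=\chi(X)$ and fix $N\geq1$. The quiver $Q=Q_{\chi,N}$ has a vertex $0$ and vertices $(j,k)$ for $1\leq j\leq|\chi|$, $1\leq k\leq N$. There are $k$ arrows from $0$ to $(j,k)$, and if $\chi>0$ there is also one loop at each $(j,k)$. For a dimension vector $\beta=(r,(d_{j,k}))$ put
\[
\pi(\beta):=\Bigl(r,\sum_{j,k}k\,d_{j,k}\Bigr).
\]

Let $P$ be a vector bundle on a smooth variety $Y$. (Varieties need not be irreducible.) A {\it triple} $E=(W,F,s)$ consists of a finite dimensional vector space $W$, a coherent sheaf $F$ on $Y$ with finite support, and a map $s\colon W\otimes P\to F$. Triples form an Abelian category. The {\it class} of $E$ is
\[
(r,n):=(\dim W,\ \dim\Hom(P,F)).
\]
We consider two cases.
\begin{itemize}
\item[($X$)] $Y=X$ and $P=\OO_X$. This gives the category of D$0$-D$6$ states.
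\item[($Q$)] $Y=\bigsqcup Y_{j,k}$ and $P|_{Y_{j,k}}=\OO^{\oplus k}$, where $Y_{j,k}$ is an affine line if $\chi>0$ and a point if $\chi<0$. (If $\chi=0$, then $Y$ is empty.) A triple is then a $Q$-module, and a module of dimension vector $\beta$ has class $\pi(\beta)$.
\end{itemize}
We treat both cases together, adding a subscript $X$ or $Q$ when necessary.

\subsubsection{}
Let $\cM=\bigsqcup_\alpha\cM^\alpha$ be the moduli stack of triples, decomposed by class. Each $\cM^\alpha$ is of finite type. With $\LL=[\mathbb{A}^1]$, let
\[
\cH:=\prod_{\alpha\in\Z_{\geq0}^2}\cH^\alpha,\qquad
\cH^\alpha:=K(\mathrm{St}/\cM^\alpha)\otimes_{\Z[\LL]}\Q(\LL)
\]
be the motivic Hall algebra (\cite{joyce2,bridgeland_intro}). The product $u*v$ parametrizes short exact sequences with subobject from $u$ and quotient from $v$. Classes in $K(\mathrm{St}/\cM^\alpha)$ are additive over stratifications. They are unchanged by morphisms that induce equivalences on $\C$-points, and passing to a vector bundle of rank $m$ multiplies a class by $\LL^m$. We write $u^\alpha$ for the component of $u$ in $\cH^\alpha$.

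Let $\Upsilon$ be the virtual Poincar\'e polynomial, extended to stacks with values in $\Q(t)$. We normalize it so that $\Upsilon(\LL)=t^2$ and $\Upsilon(U)|_{t=1}=\chi(U)$ for a variety $U$. For $u\in\cH^\alpha$ and a constructible function $g$ on $\cM^\alpha$, put
\[
\chi(u,g):=\lim_{t\to1}\ \sum_c c\cdot\Upsilon\bigl(u|_{g^{-1}(c)}\bigr)
\]
whenever the limit exists.

Let $\Lambda\subset\Q(\LL)$ be the ring of functions without a pole at $\LL=1$. An element of $\cH$ is {\it regular} if each of its components is a finite sum $u=\sum c_i[U_i\to\cM^\alpha]$, with $c_i\in\Lambda$ and $U_i$ varieties. For such a sum the limit exists, and is a combination of ordinary weighted Euler characteristics:
\begin{equation}\label{eq_regular}
\chi(u,g)=\sum c_i(1)\,\chi(U_i,g).
\end{equation}
We denote the set of regular elements by $\cR$.

\subsubsection{}
Fix $\theta_1,\theta_2$ in the upper half plane with $\arg\theta_1>\arg\theta_2$, and put $Z^+(r,n):=r\theta_1+n\theta_2$. A nonzero triple is semistable if no nonzero subobject has larger $\arg Z^+$. For a ray $\ell$ in the upper half plane, let $\delta_\ell\in\cH$ be the stack of semistable triples with $Z^+\in\ell$. Define $\varepsilon^\alpha\in\cH^\alpha$, for $\alpha\neq0$, by
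\[
\log(1+\delta_\ell)=\sum_{Z^+(\alpha)\in\ell}\varepsilon^\alpha .
\]
Let $\nu$ be the Behrend function of $\cM$. By the definition of the generalized DT invariants,
\begin{equation}\label{eq_def}
\begin{split}
\DT^+_X(\alpha)&=-\chi\bigl((\LL-1)\varepsilon_X^\alpha,\nu\bigr),\\
\sum_{\beta\in\pi^{-1}(\alpha)}\DT^+_Q(\beta)&=-\chi\bigl((\LL-1)\varepsilon_Q^\alpha,\nu\bigr).
\end{split}
\end{equation}
This is the usual limit form of the definition in \cite{js}, which assigns $-\chi(U,\nu)$ to $[U\times B\C^*]$; see \cite[\S 3.3]{toda_conifold}. We do not assume that these limits exist. Their existence is part of Proposition \ref{prop_main}.

\subsection{Counting without Behrend weights}
Put $\sigma(W,F,s):=(-1)^{\mathrm{length}\,F}$ if $\dim Y=0$, and $\sigma:=1$ otherwise. This sign is locally constant on $\cM$ and multiplicative in exact sequences. Define
\[
I\colon\cR\to\Q[[x,y]]/(y^{N+1}),\qquad I(u):=\sum_{r,n}\chi(u^{r,n},\sigma)\,x^ry^n,
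\]
and give the target the bracket
\[
\{x^{r_1}y^{n_1},x^{r_2}y^{n_2}\}:=(r_2n_1-r_1n_2)\,x^{r_1+r_2}y^{n_1+n_2}.
\]

\begin{lem}\label{lem_poisson}
If $u_1,u_2$ are regular, then so are $u_1*u_2$ and $[u_1,u_2]/(\LL-1)$, and
\[
I(u_1*u_2)=I(u_1)I(u_2),\qquad
I\Bigl(\frac{[u_1,u_2]}{\LL-1}\Bigr)=\{I(u_1),I(u_2)\}.
\]
\end{lem}
\begin{proof}
We may assume that $u_i=[U_i]$, where the variety $U_i$ parametrizes triples $E_i=(W_i,F_i,s_i)$ of class $(r_i,n_i)$ and of constant sign $\sigma$. The stack of extensions of $E_2$ by $E_1$ is $[\Ext^1(E_2,E_1)/\Hom(E_2,E_1)]$, with trivial action. Stratify $U_1\times U_2$ so that over each stratum $U$ these stacks form a product $U\times[\C^e/\C^h]$, as in \cite[Proposition 6.2]{bridgeland_intro}. Do the same with $E_1$ and $E_2$ exchanged, and call the dimensions $e',h'$. Proportional nonzero extension classes have isomorphic middle terms, so
\[
u_1*u_2=\sum_U\LL^{-h}\Bigl([U]+(\LL-1)[U\times\PP^{e-1}]\Bigr).
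\]
Here $U$ parametrizes the sums $E_1\oplus E_2$, and $U\times\PP^{e-1}$ the nonsplit extensions. This proves the claims about the product. The same classes $[U]$ occur in $u_2*u_1$, so
\[
\frac{[u_1,u_2]}{\LL-1}=\sum_U\Bigl(\frac{\LL^{-h}-\LL^{-h'}}{\LL-1}[U]
+\LL^{-h}[U\times\PP^{e-1}]-\LL^{-h'}[U\times\PP^{e'-1}]\Bigr).
\]
This is regular, and the term for $U$ has Euler characteristic $((e-h)-(e'-h'))\chi(U)$.

It remains to check that $(e-h)-(e'-h')=r_2n_1-r_1n_2$. Since $\Ext^1(P,F_1)=0$, there is an exact sequence
\begin{multline*}
0\to\Hom(E_2,E_1)\to\Hom(W_2,W_1)\oplus\Hom(F_2,F_1)\to\Hom(W_2\otimes P,F_1)\\
\to\Ext^1(E_2,E_1)\to\Ext^1(F_2,F_1)\to0.
\end{multline*}
Hence $e-h=r_2n_1-r_1r_2+d$, where $d=\dim\Ext^1(F_2,F_1)-\dim\Hom(F_2,F_1)$. We need $d$ to be symmetric in $F_1$ and $F_2$. This is clear if $\dim Y=0$. Otherwise $\sum(-1)^i\dim\Ext^i(F_2,F_1)=0$, which gives $d=0$ on a curve, and gives the symmetry on $X$ by Serre duality.
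\end{proof}

We now introduce three elements of $\cH$, each with constant term $1$:
\begin{itemize}
\item $A$ is the stack $\cM$ itself;
\item $H$ is the Quot scheme of finite length quotients $P\twoheadrightarrow F$, mapped to $\cM$ by $(0,F,0)$;
\item $C:=1+[\mathrm{Spec}\,\C\to\cM]$, where the point is the triple $(\C,0,0)$.
\end{itemize}
Both $H$ and $C$ are regular, and $I(C)=1+x$.

\begin{lem}\label{lem_macmahon}
In both cases, $I(H)=\prod_{k=1}^N(1-y^k)^{-k\chi}$ modulo $y^{N+1}$.
\end{lem}
\begin{proof}
This is the standard count (compare \cite{cheah}). For a component $Y'$ of $Y$, let $p(y)$ be the contribution to $I(H)$ of the quotients supported at a given point of $Y'$, including $0$. The space of $m$-element subsets of $Y'$ has Euler characteristic $\binom{\chi(Y')}{m}$. Sorting quotients by their support, we see that $Y'$ contributes the factor $\sum_m\binom{\chi(Y')}{m}(p-1)^m=p^{\chi(Y')}$.

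To find $p$, use the torus which rescales formal coordinates at the point and the summands of a trivialization of $P$. Its fixed points are the direct sums of quotients by monomial ideals. For $Y'=X$ they are plane partitions, so $p=\prod_{k\geq1}(1-y^k)^{-k}$ by MacMahon's formula. For a line $Y_{j,k}$ we get $p=(1-y^k)^{-k}$. For a point $Y_{j,k}$ we get $p=(1-y^k)^k$, because of the sign $\sigma$. Now multiply over the components.
\end{proof}

\begin{lem}\label{lem_difference}
$H*A*C=\sum_{r,n}\LL^{r+n}A^{r,n}$.
\end{lem}
\begin{proof}
The left side parametrizes a triple $E=(W,F,s)$ with subobjects $E_1\subset E_2\subset E$, where $E_1=(0,F_1,0)$ comes with a surjection $P\twoheadrightarrow F_1$, and $E/E_2$ is either zero or identified with $(\C,0,0)$. These data determine a pair
\[
(v,\xi)\in\Hom(P,F)\oplus W^*.
\]
Every pair arises exactly once, from $E_1=(0,\mathrm{im}\,v,0)$ and $E_2=(\ker\xi,F,s)$. So in class $(r,n)$ the left side maps to a vector bundle of rank $r+n$ over $\cM^{r,n}$, and the map is an equivalence on $\C$-points.
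\end{proof}

\subsection{Behrend weights}
We use three standard facts. In the first two, $f$ is a polynomial on a vector space $V$, $v$ is a critical point with $f(v)=0$, and $\MF_f(v)$ is the Milnor fibre, which is empty if $f=0$.
\begin{enumerate}
\item[(a)] If $f$ is invariant under an algebraic group $G$, then the Behrend function of $[\mathrm{Crit}f/G]$ at $v$ equals $(-1)^{\dim V-\dim G}(1-\chi(\MF_f(v)))$. Behrend functions are preserved by \'etale maps (\cite[\S 1]{behrend}, \cite[\S 4]{js}).
\item[(b)] The monodromy of $\MF_f(v)$ has Lefschetz number zero, whether or not the critical point is isolated (A'Campo \cite{acampo}).
\item[(c)] A variety with an action of an algebraic group has a finite invariant stratification such that each stratum admits a morphism to a variety whose fibres are the orbits (Rosenlicht \cite{rosenlicht}).
\end{enumerate}

\begin{lem}\label{lem_sign}
If $u:=(\LL-1)\varepsilon^{r,n}$ is regular, then $\chi(u,\nu)=(-1)^{rn+r}\chi(u,\sigma)$.
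\end{lem}
\begin{proof}
The stack of $Q$-modules of dimension vector $(r,(d_{j,k}))$ is smooth. Its dimension is $rn-r^2$ if $\chi\geq0$, and $rn-r^2-\sum d_{j,k}^2$ if $\chi<0$. So $\nu=(-1)^{rn+r}\sigma$ in case ($Q$).

In case ($X$), put $g:=\nu-(-1)^{rn+r}$. We must show that $\chi(u,g)=0$. By \eqref{eq_regular}, Fubini's theorem for the Euler characteristic applies to $\chi(u,-)$: given a piecewise morphism from a constructible part of $\cM^{r,n}$ to a variety, we may integrate first over the fibres and then over the base. Using the support map $\cM^{r,n}\to\mathrm{Sym}^nX$, we may therefore restrict to the triples with a fixed support cycle $\gamma$.

Choose an \'etale map $\phi$ from a neighbourhood of $\gamma$ to $\C^3$ which sends the points of $\gamma$ to distinct points of $\C^2\times\{0\}$. It identifies the formal neighbourhoods of $\gamma$ and $\phi(\gamma)$. Thus $\phi_*$ identifies the triples with these two support cycles, together with their subobjects, automorphisms and deformations. In particular, $\phi_*$ is \'etale at these points of the moduli stack and preserves $\nu$. The stack of triples on $\C^3$ of class $(r,n)$ is $[\mathrm{Crit}f/G]$, where
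\begin{gather*}
V=\End(\C^n)^{\oplus3}\oplus\Hom(\C^r,\C^n),\qquad G=\mathrm{GL}_r\times\mathrm{GL}_n,\\
f(B_1,B_2,B_3,s)=\mathrm{tr}([B_1,B_2]B_3).
\end{gather*}
Our triples are the $G$-orbits in the locus $V_\gamma\subset\mathrm{Crit}f$ where the commuting matrices $B_i$ have joint spectrum $\phi(\gamma)$. As $\dim V-\dim G\equiv rn+r\pmod 2$, fact (a) gives $g(v)=\pm\chi(\MF_f(v))$ on $V_\gamma$.

Let $T=\C^*$ act on $V$ by rescaling $B_3$. This preserves $V_\gamma$ and $g$. By (c) and Fubini's theorem, it suffices to show that
\[
g(v)\cdot\chi(u,1_O)=0
\]
for each orbit $O=(G\times T)v$ in $V_\gamma$. Let $S\subset G\times T$ be the stabilizer of $v$, and let $\mu\subset T$ be its image. There are two cases.

{\it Suppose that $\mu$ is finite.} The isomorphism classes in $O$ are the fibres of the morphism $O\to T/\mu$. The restriction of $\varepsilon^{r,n}$ to the isomorphism class of a triple $E$ is
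\[
\sum_{l\geq1}\frac{(-1)^{l-1}}{l}\,[\mathrm{Fl}_l(E)/\Aut(E)],
\]
where $\mathrm{Fl}_l(E)$ parametrizes filtrations with $l$ semistable factors of equal phase. Rescaling $B_3$ changes neither the subobjects nor the automorphisms of a triple. So all the fibres contribute equally, and $\chi(u,1_O)=0$ because $\chi(T/\mu)=0$.

{\it Suppose that $\mu=T$.} The kernel of $S\to T$ is $\Aut(v)$, which is connected, being Zariski open in $\End(v)$. Hence $S$ is connected and $\pi_1(S)\to\pi_1(T)$ is onto. Every loop in a connected linear algebraic group is homotopic to a cocharacter, so $S\to T$ has a homomorphic section $\lambda$. Through $\lambda$, the group $T$ acts linearly on $V$ and fixes $v$, and
\[
f(\lambda(z)w)=zf(w)\qquad(z\in T,\ w\in V).
\]
Choose a Hermitian metric invariant under $\lambda(S^1)$. The maps $\lambda(e^{i\theta})$, $0\leq\theta\leq2\pi$, preserve the balls centred at $v$ and carry the Milnor fibre once around the origin. So the monodromy is $\lambda(1)=\mathrm{id}$. Its Lefschetz number is $\chi(\MF_f(v))$, and (b) gives $g(v)=0$.
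\end{proof}

\subsection{Main theorem}
\begin{prop}\label{prop_main}
For every $\alpha\neq0$, the elements $(\LL-1)\varepsilon^\alpha_X$ and $(\LL-1)\varepsilon^\alpha_Q$ are regular and have the same image under $I$.
\end{prop}
\begin{proof}
We work in the algebra $\cH_X\times\cH_Q$, writing $A=(A_X,A_Q)$ and so on. Put
\[
\cS:=\{(u_X,u_Q)\in\cR_X\times\cR_Q\mid I(u_X)=I(u_Q)\},\qquad\g:=(\LL-1)^{-1}\cS.
\]
Membership of either set can be tested one class at a time. We must show that $\varepsilon^\alpha\in\g$. By Lemma \ref{lem_poisson}, $\cS$ is a $\Lambda$-subalgebra and $[\cS,\cS]\subset(\LL-1)\cS$. Therefore $\g$ is a Lie algebra and $\cS$ is a Lie ideal in it. We have $C\in\cS$, and $H\in\cS$ by Lemma \ref{lem_macmahon}. So $\log C$ and $\log H$ lie in $\cS$.

Put $a:=\log A$. Multiplying each component of class $(r,n)$ by $\LL^{r+n}$ is an algebra automorphism, so Lemma \ref{lem_difference} gives
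\begin{equation}\label{eq_recursion}
\sum_{r,n}(\LL^{r+n}-1)\,a^{r,n}=\log\bigl(e^{\log H}*e^{a}*e^{\log C}\bigr)-a.
\end{equation}
By the BCH formula, the right side is a rational series of Lie monomials in $\log H$, $a$ and $\log C$, each of which contains $\log H$ or $\log C$. These two elements have no constant term. So the component of class $(r,n)$ involves only those $a^{r',n'}$ with $r'+n'<r+n$. If these lie in $\g$, then that component lies in the ideal $\cS$. Since $(\LL^{r+n}-1)/(\LL-1)$ is a unit of $\Lambda$, it follows that $a^{r,n}\in\g$. By induction on $r+n$, we obtain $a\in\g$.

Every triple has a unique Harder-Narasimhan filtration, so
\[
e^a=\prod_\ell(1+\delta_\ell)=\prod_\ell\exp\Bigl(\sum_{Z^+(\alpha)\in\ell}\varepsilon^\alpha\Bigr),
\]
with the rays ordered by decreasing argument. Only finitely many rays affect a given class. By the BCH formula, $a^{r,n}-\varepsilon^{r,n}$ is a rational combination of iterated brackets of elements $\varepsilon^{r',n'}$ with $r'+n'<r+n$. A second induction gives $\varepsilon^{r,n}\in\g$.
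\end{proof}

\begin{thm}[{\cite[Theorem 1.9]{nagao}}]\label{thm_main}
If $\alpha=(r,n)\in\Z^2$ and $n\leq N$, then
\[
\DT^+_X(\alpha)=\sum_{\beta\in\pi^{-1}(\alpha)}\DT^+_Q(\beta).
\]
\end{thm}
\begin{proof}
Unless $0\neq\alpha\in\Z^2_{\geq0}$, there is nothing to count on either side. Otherwise Proposition \ref{prop_main} allows us to apply Lemma \ref{lem_sign} to \eqref{eq_def}. Each side is then $-(-1)^{rn+r}$ times the coefficient of $x^ry^n$ in the corresponding $I((\LL-1)\varepsilon^\alpha)$. These coefficients agree by Proposition \ref{prop_main}.
\end{proof}

The BPS invariants of $X$ are defined by $\DT_X^+(\alpha)=\sum_{m|\alpha}m^{-2}\,\Omega_X^+(\alpha/m)$, and those of $Q$ in the same way.
\begin{cor}\label{cor_main}
If $n\leq N$, then $\Omega^+_X(r,n)=\sum_{\beta\in\pi^{-1}(r,n)}\Omega^+_Q(\beta)$.
\end{cor}
\begin{proof}
The vectors in $\pi^{-1}(\alpha)$ divisible by $m$ are the $m\beta$ with $\pi(\beta)=\alpha/m$. So by Theorem \ref{thm_main} the sums on the right satisfy the equations that define $\Omega^+_X$.
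\end{proof}

\begin{rem}
Nagao deduces the integrality and the symmetry of $\Omega^+_X$ from Corollary \ref{cor_main}, using the integrality theorem for quivers in \cite{js} and reflection functors. Those deductions are unchanged.
\end{rem}

\subsection{Appendix: ranks zero and one}\label{subsec_app}
We check that the known invariants of low rank follow from the proof. Take $N$ arbitrarily large and put $M(y):=\prod_{k\geq1}(1-y^k)^{-k}$.

A triple $\OO_X\to F$ is semistable exactly when the map is onto. Hence $(\LL-1)\varepsilon_X^{1,n}=[\mathrm{Hilb}^nX]$, and Lemmas \ref{lem_macmahon} and \ref{lem_sign} give the formula of \cite{bf,lp,li}:
\[
\sum_n\DT^+_X(1,n)\,y^n=M(-y)^\chi.
\]

In rank zero every nonzero triple is semistable, so $\varepsilon^{0,n}=a^{0,n}$. The bracket $\{-,-\}$ vanishes on series in $y$ alone. Applying $I$ to the rank zero part of \eqref{eq_recursion} therefore gives $-\sum_n n\,\DT^+_X(0,n)\,y^n=\chi\log M(y)$. This is the formula of \cite[\S 6.3]{js}:
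\[
\DT^+_X(0,n)=-\chi\sum_{m|n}\frac{1}{m^2}.
\]

\end{document}
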